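\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathbb U}
\newcommand{\HH}{\mathbb H}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\n}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{resulta}{Result A}
\newtheorem*{resultb}{Result B}

\title[Parity in critical Brownian loop-soups]{Parity in critical planar Brownian loop-soups (without computing the law of the signs)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lehmkuehler, Qian and Werner proved that when a critical planar Brownian loop-soup is explored from several boundary points, its excursions away from the partially traced cluster boundaries form a Poisson point process conditioned on a parity constraint. We give a simpler proof. We show that the law of the excursions has a density with respect to the Poisson law that depends only on the parities. Since the parities are known in advance, this density need not be computed, and the Cameron--Martin analysis of the signs of the free field disappears. The theorem that recovers a process of excursions from its trace is replaced by polynomial approximation. We also give a short proof of the other main result of these authors, on boundary points that are visited with conditional probability $1/2$.
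\end{abstract}

\maketitle

\section{Introduction}

This paper is about the excursions that the loops of a critical Brownian loop-soup make away from the boundaries of its clusters. We begin with the objects involved.

The Brownian loop-soup \cite{LW} in the unit disc $\U$ is a Poissonian collection of Brownian loops. Two loops are in the same \emph{cluster} when a finite chain of intersecting loops joins them. At the critical intensity, the outer boundaries of the outermost clusters form a conformal loop ensemble CLE$_4$ \cite{SW}, and the renormalized occupation field is distributed as half the square of a Gaussian free field (GFF) \cite{LJ}. Qian and Werner \cite{QW1} showed that this GFF can be chosen so that the CLE$_4$ loops are its level lines.

Building on these facts, Lehmkuehler, Qian and Werner \cite{LQW} obtained the following two results. Precise versions are Theorems \ref{half} and \ref{main} below, which carry the same numbers as in \cite{LQW}.

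\begin{resulta}
Given the excursions away from the outer boundary of a cluster, certain points of this boundary lie on a loop with conditional probability exactly $1/2$.
\end{resulta}

\begin{resultb}
Explore the loop-soup from $n$ boundary points, and stop each exploration when it has traced only a part $\xi_i$ of a cluster boundary. The excursions away from $\xi_1\cup\dots\cup\xi_n$ are then Poissonian, conditioned so that each $\xi_i$ is joined to the other arcs by an even number of them.
\end{resultb}

Our main purpose is to simplify the proof of Result B. In \cite{LQW}, the joint law of the signs of the GFF along the $\xi_i$ is first found by a Cameron--Martin argument for local sets. Dynkin's isomorphism and a random-current expansion then identify the law of the occupation field. The last step is the main theorem of \cite{QW2}, which recovers a process of excursions from its trace through sharp estimates for crossings of thin tubes.

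We keep the coupling with the GFF and the Gaussian computation behind Dynkin's isomorphism. The rest is replaced by two observations.
\begin{itemize}
\item \emph{Whatever the law of the signs is}, the occupation field is that of a Poisson process reweighted by a function of the parities, a priori a signed one. Loops produce only even parities, so just one value of this function matters.
\item When the endpoints stay in a proper arc of the boundary, products of two Poisson kernels span a dense set of symmetric functions of the endpoints. The moments of the occupation field therefore determine those of the point process.
\end{itemize}
Our proof of Result B uses no result of \cite{LQW} or \cite{QW2}, and it does not assume the case $n=1$, which was pointed out in \cite{Q}. We also prove the two resampling properties for which \cite{LQW} refers to analogous arguments elsewhere. The law of the signs comes out as a corollary.

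Parity-conditioned Poisson processes also describe loop-soups on graphs and cable graphs given their local times at some vertices, see \cite{W1,Ai,W2}. We know of no other proof of the two continuum statements than those of \cite{LQW}.

Section \ref{S2} is a short proof of Result A by winding numbers, which avoids the ergodic theorem and the counting argument of \cite{LQW}. Section \ref{S3} proves Result B and can be read on its own. The published facts that we use are stated in the section that needs them.

\section{Winding numbers and the wiring of excursions}\label{S2}

\subsection{Earlier results and statement of Theorem \ref{half}}

Take a critical loop-soup in $\U$, and let $\delta$ be the outer boundary of the outermost cluster around $0$. Map the inside of the Jordan curve $\delta$ conformally onto $\U$, fixing $0$ with positive derivative. Let $\tilde\Lambda^b$ be the image of the loops that touch $\delta$, and $\tilde\Sigma$ the collection of their excursions away from $\partial\U$. For each $\eps>0$, only finitely many of these loops and excursions have diameter above $\eps$. We use the same three facts as \cite{LQW}.
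\begin{enumerate}
\item The law of $\tilde\Lambda^b$ is invariant under M\"obius transformations of $\U$ \cite[Theorem 1]{QW1}.
\item $\tilde\Sigma$ is a Poisson point process whose intensity is $1/4$ times the Brownian excursion measure \cite[Corollary 3]{QW2}.
\item There are no double local cut points. That is, almost surely no point $p$ is an extremity of four pieces of loops, not overlapping in time, such that the first two meet the last two only at $p$. This is the standard first-moment consequence of the bound $\xi(2,2)>2$ on the Brownian intersection exponent, see \cite{BL,LSW}.
\end{enumerate}
Let $W_0$ be the component containing $0$ of the complement in $\U$ of the excursions. Let $\mathcal W_0$ be the event that $\partial W_0$ meets $\partial\U$.

\begin{theorem}[\cite{LQW}]\label{half}
Almost surely on $\mathcal W_0$, the conditional probability given $\tilde\Sigma$ that some loop of $\tilde\Lambda^b$ surrounds $0$ is $1/2$.
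\end{theorem}

Such a loop visits every point of $\partial W_0\cap\partial\U$, since a neighbourhood of a missed point would link $W_0$ to the outside of the disc.

\subsection{Proof of Theorem \ref{half}}

For $z\in\U$, let $s_z$ be $+1$ or $-1$ according to whether the sum of the indices around $z$ of the loops of $\tilde\Lambda^b$ is even or odd. This is a finite sum, and its parity does not depend on how the loops are oriented.

\medskip
\emph{Step 1: $\Eb[s_0\mid\tilde\Sigma]=0$.} As in \cite{LQW}, we use the strip $\R\times(-1,1)$ as a conformal coordinate on $\U$, with $0$ at the origin. Indices are still computed in the disc. Fix $t>0$. Close up an excursion by an arc of $\partial\U$, and call it \emph{odd} if its indices around $0$ and $t$ then have different parities. The choice of the arc does not matter. Let $N_t$ be the number of odd excursions.

Only the finitely many excursions that meet $[0,t]$ can be odd. If we replace these excursions by boundary arcs, each loop gets the same index around $0$ as around $t$. Hence $s_0s_t=(-1)^{N_t}$. For $g_t:=\Eb[s_t\mid\tilde\Sigma]$, this gives $g_t=(-1)^{N_t}g_0$, so that
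\[
\Eb[g_0^2]=\Eb\bigl[g_0\,g_t\,(-1)^{N_t}\bigr].
\]
By (1), $g_t$ is the function $g_0$ applied to the shifted configuration. Approximate $g_0$ within $\eps$ in $L^1$ by a function $g_0'$, bounded by $1$, of the excursions contained in some $[-r,r]\times[-1,1]$. Let $g_t'$ be its shift.

The top-to-bottom excursions contained in $(r,t-r)\times[-1,1]$ are odd, and they affect neither $g_0'$ nor $g_t'$. By (2), their number is a Poisson variable independent of all other excursions, and its mean $m_t$ tends to infinity with $t$. Therefore $\Eb[g_0^2]\le 2\eps+e^{-2m_t}$, which shows that $g_0=0$.

\medskip
\emph{Step 2: on $\mathcal W_0$, some loop surrounds $0$ if and only if $s_0=-1$.} The union of $\partial\U$ and the excursions is a locally connected continuum, so all boundary points of $W_0$ are accessible \cite[Chapter 2]{P}. Join $0$ to a point $p\in\partial\U$ by a simple curve in $W_0$, and continue radially to infinity. The resulting curve $R$ meets the loops at most at $p$.

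Cut the loops through $p$ into their excursions away from $p$, which we call petals. Each of the two ends of a petal approaches $p$ from the left or from the right of $R$. The index of the petal around $0$ is $\pm1$ if the two sides differ, and $0$ otherwise. By (3), one side, say the left, receives at most one end in total.

If it receives one, then one loop has index $\pm1$ and all others have index $0$. So $s_0=-1$ and $0$ is surrounded. If it receives none, then all indices vanish and $s_0=1$. In this case the small petals lie on the right of $R$, and the finitely many others avoid the left side near $p$. A small detour of $R$ to the left of $p$ then misses all loops, so $0$ is not surrounded. \qed

\section{Several explorations and the parity constraint}\label{S3}

\subsection{The explorations and statement of the main result}

Write $\mu^D_{z,w}$ for the Brownian measure on paths from $z$ to $w$ in a domain $D$. Its mass is the Green's function $G_D(z,w)$ of $-\Delta/2$. It is conformally invariant, with the usual time change. In the upper half-plane $\HH$, we put
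\[
\mu_{x,y}:=\lim_{z\to x,\,w\to y}\ \frac{\pi}{2}\,\frac{\mu^\HH_{z,w}}{\im z\,\im w}\qquad(x,y\in\R).
\]
This measure has mass $(x-y)^{-2}$, so $\iint\mu_{x,y}\,dx\,dy$ is the excursion measure in the normalization of \cite{LQW}. Excursions are considered up to time reversal.

Let $\Lambda$ be a critical loop-soup in $\U$. Its intensity is half the loop measure, which is obtained from $\int\mu^\U_{z,z}\,dz$ by dividing by the duration and forgetting the root. We call \emph{hull} the closed region enclosed by the outer boundary of an outermost cluster. By \cite{SW}, almost surely:
\begin{itemize}
\item[(H)] The hulls are disjoint closed Jordan domains in $\U$, every loop lies in one of them, and for each $\eps>0$ only finitely many have diameter above $\eps$.
\end{itemize}

Fix $n\ge1$ simple curves $L_1,\dots,L_n$ that enter $\U$ from distinct boundary points. The $i$-th exploration follows $L_i$ and goes counterclockwise around each hull when it first meets it. It is stopped at a stopping time of its own filtration. At that time it has reached $L_i(t_i)$ and has traced an arc $\xi_i$ of the boundary of a hull $F_i$. Let $A_i$ be the union of $L_i[0,t_i)$ and of the hulls that meet $L_i[0,t_i)$.

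The setting of \cite{LQW} is that, almost surely, each $\xi_i$ is a non-trivial proper arc, the compact sets $A_i\cup\xi_i$ are disjoint, and one component $U$ of their complement in $\U$ has all the $\xi_i$ on its boundary. We call a configuration of loops \emph{regular} if it has these properties and satisfies (H). We write $K$ for the data of the $n$ stopped explorations.

Choose, as a function of $K$, a conformal map $\varphi:U\to\HH$. It sends the left (inner) sides of the $\xi_i$ to disjoint segments $\partial_i$. These do not cover the boundary, so we may arrange that
\[
\partial:=\partial_1\cup\dots\cup\partial_n\subset I:=[-1,1].
\]
By conformal invariance, the choice of $\varphi$ and of the reference domain has no effect on the theorem.

A loop that meets $U$ lies in a hull disjoint from all $A_i$, so it can leave $U$ only through the inner sides of the $\xi_i$. Let $\Sigma$ be the image under $\varphi$ of the excursions in $U$ of the loops not contained in $U$. For a collection $\omega$ of excursions with endpoints in $\partial$, let $\n_i(\omega)$ count those with exactly one endpoint in $\partial_i$. A loop makes finitely many trips between different arcs, and it arrives at each arc as often as it leaves it. So all $\n_i(\Sigma)$ are even.

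Finally, given $K$, let $\Pi$ be a Poisson point process with intensity
\[
\nu:=\frac14\iint_{\partial\times\partial}\mu_{x,y}\,dx\,dy .
\]

\begin{theorem}[\cite{LQW}]\label{main}
Given $K$, the law of $\Sigma$ is that of $\Pi$ conditioned on the event that $\n_1(\Pi),\dots,\n_n(\Pi)$ are all even.
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item Changes made inside $U$ do not affect $K$. This lets us resample the loops in $U$, and also the middle part of an excursion (Section \ref{Sres}).
\item A process of excursions with this last property is determined by its occupation field (Section \ref{Suniq}).
\item The occupation field of $\Sigma$ is that of $\Pi$ reweighted by a function of the parities (Section \ref{Sgff}).
\end{enumerate}

\subsection{Background on path measures and the GFF}\label{Sback}

\subsubsection{Test functions}
For $V\in C_c(\HH)$ and a path $e$, put $T_V(e):=\int V(e_t)\,dt$. For a collection $\omega$, put $T_V(\omega):=\sum_{e\in\omega}T_V(e)$. Let $P_x(u):=\im u/(\pi|u-x|^2)$ be the Poisson kernel. Since $G_\HH(z,u)/\im z\to2P_x(u)$ as $z\to x$, the Markov property gives
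\begin{equation}\label{occ}
\mu_{x,y}(T_V)=2\pi\int_\HH P_x(u)P_y(u)V(u)\,du .
\end{equation}

A \emph{test function} is a measurable function $f\ge0$ of an unoriented path with the following properties, for some closed disc $C\subset\HH$. It vanishes on paths that miss $C$, it depends only on the part between the first and last visits to $C$, and it is at most a constant times one plus the time spent in $C$. Sums of test functions are test functions, and so is $T_V$ when $V\ge0$.

For such an $f$, the decomposition at the first and last visits to $C$ gives, for $z,w\notin C$,
\[
\mu^\HH_{z,w}(f)=\iint H_C(z,du)\,H_C(w,dv)\,\mu^\HH_{u,v}(f).
\]
Here $H_C$ is the hitting distribution of $C$ for Brownian motion killed on $\R$. The density of $H_C(z,du)/\im z$ on $\partial C$ is continuous up to $z\in\R$, and $\mu^\HH_{u,v}(f)$ is integrable on $(\partial C)^2$. Hence
\begin{equation}\label{cont}
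\frac\pi2\,\frac{\mu^\HH_{z,w}(f)}{\im z\,\im w}\ \text{ extends continuously to real $z$ and $w$, with value $\mu_{x,y}(f)$ at $(x,y)$.}
\end{equation}

\subsubsection{Poisson processes}
We use Mecke's theorem \cite[Theorem 4.1]{LP}: a point process $\omega$ is Poisson with $\sigma$-finite intensity $m$ if and only if $\Eb\sum_{e\in\omega}Y(e,\omega-e)=\Eb\int Y(e,\omega)\,m(de)$ for all $Y\ge0$.

\subsubsection{The GFF}
A Dirichlet GFF $h$ in $D$ has covariance $G_D$, and $[[h^2]]$ denotes its centred square. In this normalization the height gap is $2\lambda=\sqrt\pi$. The renormalized occupation field $\mathcal T_D$ of a loop-soup in $D$ is the limit as $\eps\to0$ of the centred occupation field of the loops of duration at least $\eps$. We use the following facts, which are also the starting point of \cite{LQW}.

\begin{itemize}
\item[(G1)] $\mathcal T_D$ has the law of $\frac12[[h^2]]$. For $0\le V\in C_c(D)$, the variable $\exp(-\frac12[[h^2]](V))$ is integrable. Reweighting by it turns $h$ into the centred Gaussian field with covariance $G^V:=(-\Delta/2+V)^{-1}$. See \cite{LJ,Dub}.
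\item[(G2)] One can couple $\Lambda$ with a Dirichlet GFF $h$ in $\U$ so that $\mathcal T_\U=\frac12[[h^2]]$ and the hull boundaries are the CLE$_4$ level lines of $h$ \cite[Proposition 5]{QW1}. Given the hulls, the jumps $\pm2\lambda$ of $h$ across their boundaries have independent fair signs (Miller and Sheffield, see \cite{ASW}).
\item[(G3)] Let $\sigma_i$ be the sign of $F_i$. Given $K$ and $\sigma=(\sigma_1,\dots,\sigma_n)$, the restriction of $h$ to $U$ is $h_0+\Phi_\sigma\circ\varphi$. Here $h_0$ is a Dirichlet GFF in $U$, and
\[
\Phi_a:=\sqrt\pi\,\sum_i a_i\int_{\partial_i}P_x\,dx\qquad(a\in\{-1,1\}^n).
\]
\end{itemize}

Fact (G3) is the usual statement that CLE$_4$ explorations are local sets of $h$. For one exploration, the rest of the current loop is a chordal SLE$_4$ with a CLE$_4$ outside it \cite{SW}, and the SLE$_4$/GFF coupling of \cite{SS} applies. The $n$ explored sets are disjoint and determined by $h$, so their union is local with the same boundary values \cite[Section 3.3]{SS}. Note that (G3) says nothing about the law of $\sigma$ given $K$.

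\subsection{Resampling away from the explorations}\label{Sres}

The two lemmas of this section play the role that \cite[Lemma 4]{QW1} and \cite[Lemma 9]{QW2} play for a complete cluster boundary. The use of (H) to show that a cluster cannot be broken along its boundary comes from \cite{QW1}.

\begin{lemma}\label{local}
Let $\Lambda$ and $\Lambda'$ be regular, and let $U$ be the domain defined by $\Lambda$. Suppose that $\Lambda'$ is obtained from $\Lambda$ by adding or deleting a loop contained in $U$, or by replacing a piece of a loop by another path, both contained in $U$. Then $\Lambda$ and $\Lambda'$ have the same $K$.
\end{lemma}

\begin{proof}
Let $B\subset U$ be the compact union of the paths added or removed. Let $S$ be the union of $B$, of the hulls of $\Lambda$ that meet $B$, and of $F_1,\dots,F_n$. It is compact by (H). Each $A_i$ is connected, reaches $\partial\U$ and misses $S$, so it lies in the unbounded component $\Omega$ of $\C\setminus S$.

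A cluster of $\Lambda'$ lies either in $S$ or in a hull of $\Lambda$ disjoint from $S$, and in such a hull nothing has changed. A hull whose boundary is in $S$ misses $\Omega$. So $\Lambda$ and $\Lambda'$ have the same hulls meeting $\Omega$, and these are disjoint from $S$. In particular, the explorations agree along $L_i[0,t_i)$.

Choose $d>0$ such that $2d$ is smaller than the diameter of $F_i$ and than the distance from $\xi_i$ to $B$. Let $p$ be a point of the cluster defining $F_i$, within distance $d$ of $\xi_i$. It is joined to the circle of radius $d$ around it by a path that avoids $B$ and lies in finitely many loops. These portions of loops are present in $\Lambda'$, so $p$ is in a hull of $\Lambda'$ of diameter at least $d$. There are finitely many such hulls, and they are closed and disjoint. They therefore cover $\xi_i$, and by connectedness a single one, $F'$, contains $\xi_i$. As $F'$ meets $S$, it misses $\Omega$.

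Near $\xi_i$, the set $S$ coincides with the Jordan domain $F_i$. So $\xi_i$ has a neighbourhood whose part outside $F_i$ is connected and misses $S$. This part meets $L_i[0,t_i)$, hence lies in $\Omega$ and outside $F'$. It follows that $L_i$ first meets $F'$ at time $t_i$, and that $\xi_i$ is a counterclockwise arc of $\partial F'$ starting there. The same holds if $\xi_i$ is prolonged slightly along $\partial F_i$. The two explorations thus agree until after the stopping time of the first, so they stop together.
\end{proof}

For test functions, write $f\prec g$ if $\mu_{x,y}(f)<\mu_{x,y}(g)$ for all $(x,y)\in I^2$. We call a finite measure $Q$ on collections $\omega$ of excursions in $\HH$ \emph{admissible} if, whenever $f\prec g$ and $Y\ge0$ is measurable,
\begin{equation}\label{adm}
Q\Bigl[\sum_{e\in\omega}f(e)\,Y(\omega-e)\Bigr]\le Q\Bigl[\sum_{e\in\omega}g(e)\,Y(\omega-e)\Bigr].
\end{equation}
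This is a weak way of saying that each excursion is Brownian given its endpoints and the other excursions. A sum of admissible measures is admissible.

\begin{lemma}\label{resample}
\textup{(a)} Given $(K,\Sigma)$, the loops contained in $U$ form a critical loop-soup in $U$.

\textup{(b)} For each event $E$ determined by $K$, the measure $\Pb[E,\ \Sigma\in\cdot\,]$ is admissible.
\end{lemma}

\begin{proof}
By Mecke's formula, $\Lambda+\ell$ is almost surely regular for almost every loop $\ell$.

(a) By Lemma \ref{local}, $\ell\subset U(\Lambda+\ell)$ if and only if $\ell\subset U(\Lambda)$, and in that case adding $\ell$ changes neither $K$ nor $\Sigma$. Let $\Lambda_U$ be the collection of loops in $U$, and $m$ the intensity of $\Lambda$. Mecke's formula for $\Lambda$ now gives
\[
\Eb\sum_{\ell\in\Lambda_U}Y(\ell,K,\Sigma,\Lambda_U-\ell)=\Eb\int_{\ell\subset U}Y(\ell,K,\Sigma,\Lambda_U)\,m(d\ell).
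\]
The converse part of Mecke's theorem, applied given $(K,\Sigma)$, proves (a).

(b) Let $f\prec g$, with a common disc $C$. By \eqref{cont} and compactness, $I$ has a neighbourhood $O$ disjoint from $C$ such that
\begin{equation}\label{near}
\mu^\HH_{z,w}(f)\le\mu^\HH_{z,w}(g)\qquad\text{for all }z,w\in O\cap\HH .
\end{equation}
An ordered pair of times $(s,t)$ cuts an oriented loop $\ell$ into the path $\gamma$ from $s$ to $t$ and the remaining path $\eta$. By Mecke's formula and the definition of the loop measure, for $F\ge0$,
\begin{equation}\label{cut}
\Eb\sum_{\ell\in\Lambda}\iint F(\gamma,\eta,\Lambda-\ell)\,ds\,dt
=\frac12\,\Eb\iint dz\,dw\int\mu^\U_{w,z}(d\eta)\int\mu^\U_{z,w}(d\gamma)\,F(\gamma,\eta,\Lambda).
\end{equation}

We now choose $F$, computing $K$, $U$ and $\Sigma$ in the configuration that includes the loop $\gamma\eta$. When $\gamma\subset U$ and $\eta\not\subset U$, the path $\gamma$ is part of an excursion in $U$, with image $e\in\Sigma$. This excursion consists of $\gamma$ and two \emph{legs}, which are an initial and a final piece of $\eta$. If moreover both legs last at most $\eps$ and are mapped into $O$ by $\varphi$, we set
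\[
F_f:=\eps^{-2}\,\one_E\,f(\varphi(\gamma))\,Y(\Sigma-e).
\]
In all other cases $F_f:=0$. The images of such legs miss $C$, so $f(\varphi(\gamma))=f(e)$. The left side of \eqref{cut} is therefore
\begin{equation}\label{weighted}
\Eb\Bigl[\one_E\sum_{e\in\Sigma}w_\eps(e)\,f(e)\,Y(\Sigma-e)\Bigr].
\end{equation}
The weight $w_\eps(e)\in[0,1]$ does not depend on $f$, and it equals $1$ for all small $\eps$.

On the right side, fix $z\neq w$, $\eta$ and $\Lambda$ such that $\Lambda+\gamma\eta$ is regular for almost every $\gamma$. Group those $\gamma$ that lie in $U(\Lambda+\gamma\eta)$ according to the value of $K$. By Lemma \ref{local}, each group consists, up to a null set, of \emph{all} paths from $z$ to $w$ in the corresponding domain $U$. It has positive mass, so there are countably many groups. Within a group, $K$, the legs and $\Sigma-e$ are fixed. The integral of $F_f$ over the group is thus $c\,\mu^\HH_{\varphi(z),\varphi(w)}(f)$, where $c\ge0$ does not depend on $f$ and vanishes unless $\varphi(z),\varphi(w)\in O$.

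By \eqref{near}, replacing $f$ by $g$ can only increase \eqref{weighted}. Letting $\eps\to0$, with Fatou's lemma for $f$ and the bound $w_\eps\le1$ for $g$, we obtain \eqref{adm}.
\end{proof}

\subsection{From occupation times to excursions}\label{Suniq}

\begin{lemma}\label{dense}
The functions $(x,y)\mapsto\mu_{x,y}(T_V)$, for real $V\in C_c(\HH)$, are dense in the space of symmetric continuous functions on $I^2$.
\end{lemma}

\begin{proof}
Let $\theta$ be a finite symmetric signed measure on $I^2$ that annihilates them. We must show that $\theta=0$. By \eqref{occ}, $\int|u-x|^{-2}|u-y|^{-2}\,\theta(dx,dy)=0$ for all $u\in\HH$. Put $q_j:=x^j+x^{j-1}y+\dots+y^j$ and $q_{-1}:=0$. For $|u|>1$,
\[
\frac{|u|^4}{|u-x|^{2}|u-y|^{2}}=\sum_{j,k\ge0}q_j\,q_k\,u^{-j}\,\bar u^{-k}.
\]
A power series in $1/u$ and $1/\bar u$ that vanishes on an open set is zero, so $\theta$ annihilates all products $q_jq_k$. The identities
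\[
q_jq_k-q_{j+1}q_{k-1}=(xy)^kq_{j-k}\quad(j\ge k\ge0),\qquad q_j-xy\,q_{j-2}=x^j+y^j\quad(j\ge1)
\]
show that these products span all symmetric polynomials. So $\theta=0$ by Weierstrass' theorem.
\end{proof}

\begin{proposition}\label{uniq}
Let $Q$ and $Q'$ be admissible, with $Q[e^{-T_V(\omega)}]=Q'[e^{-T_V(\omega)}]$ for all $0\le V\in C_c(\HH)$. Suppose that under $Q'$ each $T_V(\omega)$ has moments of all orders, and that the number of excursions meeting a given compact subset of $\HH$ has all exponential moments. Then $Q=Q'$.
\end{proposition}

\begin{proof}
Consider first a measure $m$ on single excursions such that $m(f)\le m(g)$ whenever $f\prec g$, and such that $m(T_V)<\infty$ for all $V\ge0$. We claim that for a test function $f$, the number $m(f)$ is finite and determined by the numbers $m(T_V)$.

Fix a non-zero $V_0\ge0$. By \eqref{occ}, $\mu_{x,y}(T_{V_0})$ is bounded away from $0$ on $I^2$. Given $\eps>0$, Lemma \ref{dense} therefore provides $V=V^+-V^-$, not depending on $m$, such that
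\[
f+T_{V^-}\prec T_{V^+}+\eps T_{V_0}\qquad\text{and}\qquad T_{V^+}\prec f+T_{V^-}+\eps T_{V_0}.
\]
Hence $|m(f)-m(T_V)|\le\eps\,m(T_{V_0})$, which proves the claim.

Now let $M_k$ be the $k$-th factorial moment measure of $Q$,
\[
M_k(f_1,\dots,f_k):=Q\Bigl[\sum_{e_1,\dots,e_k\in\omega\text{ distinct}}f_1(e_1)\cdots f_k(e_k)\Bigr],
\]
and let $M_k'$ be that of $Q'$. We show that $M_k=M_k'$ by induction on $k\ge1$. For $V_1,\dots,V_k\ge0$, the equality of Laplace transforms shows that $\prod_iT_{V_i}(\omega)$ has the same finite integral under $Q$ and $Q'$. Expand this product as a sum over $k$-tuples of excursions. The tuples with a repetition contribute integrals against the measures $M_j=M_j'$ with $j<k$. Subtracting them leaves
\[
M_k(T_{V_1},\dots,T_{V_k})=M_k'(T_{V_1},\dots,T_{V_k})<\infty .
\]
When all arguments but one are fixed and non-negative, \eqref{adm} shows that $M_k$ and $M_k'$ respect $\prec$ in the remaining argument. By the claim, we may replace $T_{V_1},\dots,T_{V_k}$, one at a time, by arbitrary test functions. The parts of an excursion between its first and last visits to larger and larger discs determine it, so $M_k=M_k'$.

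Finally, for a test function $f\le1$,
\[
Q\Bigl[\prod_{e\in\omega}(1-f(e))\Bigr]=Q[1]+\sum_{k\ge1}\frac{(-1)^k}{k!}M_k(f,\dots,f).
\]
The series converges absolutely by the assumption on $Q'$. Taking $V=0$ gives $Q[1]=Q'[1]$. So $Q$ and $Q'$ have the same generating functional, and they are equal.
\end{proof}

\subsection{The GFF computation}\label{Sgff}

For $a\in\{-1,1\}^n$ and an excursion $e$ between $\partial_i$ and $\partial_j$, put $\chi_a(e):=a_ia_j$. The excursions that join different segments have finite $\nu$-mass, so $\nu(1-\chi_a)<\infty$. Let $p(a):=\Pb[\sigma=a\mid K]$, which we leave unknown, and define
\begin{equation}\label{rho}
\rho(\omega):=\sum_a p(a)\,e^{\nu(1-\chi_a)}\prod_{e\in\omega}\chi_a(e)
=\sum_a p(a)\,e^{\nu(1-\chi_a)}\prod_{i=1}^n a_i^{\n_i(\omega)} .
\end{equation}
These products of signs are the ones that appear in the random-current expansion of \cite{LQW}. All we need is that, given $K$, \emph{the function $\rho$ depends only on the parities of the $\n_i$}.

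\begin{lemma}\label{laplace}
For $0\le V\in C_c(\HH)$, we have $\Eb[e^{-T_V(\Sigma)}\mid K]=\Eb[\rho(\Pi)\,e^{-T_V(\Pi)}\mid K]$.
\end{lemma}

\begin{proof}
Fix $0\le v\in C_c(\U)$ and work on the event that its support lies in $U$. Define $V$ by $v=(V\circ\varphi)|\varphi'|^2$. It suffices to treat such $V$: a countable family of functions $v$ and continuity then give the identity for all $V$ simultaneously.

Put $\Psi:=\Phi_\sigma\circ\varphi$. Splitting the loop-soup and the field gives
\begin{align*}
\mathcal T_\U(v)&=\mathcal T_U(v)+T_V(\Sigma)-c,\\
\tfrac12[[h^2]](v)&=\tfrac12[[h_0^2]](v)+h_0(v\Psi)+\tfrac12\textstyle\int v\Psi^2-c .
\end{align*}
In both lines, $c=\frac12\int v(z)\,(G_\U-G_U)(z,z)\,dz$ is the difference between the centrings in $\U$ and in $U$. The left sides are equal by (G2). Take conditional Laplace transforms given $K$, using Lemma \ref{resample}(a) in the first line and (G3) in the second. By (G1), the common factor $\Eb[e^{-\mathcal T_U(v)}\mid K]$ cancels and $h_0$ becomes Gaussian with covariance $G^v$. Transported to $\HH$, the result is
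\begin{equation}\label{mixture}
\Eb[e^{-T_V(\Sigma)}\mid K]=\sum_ap(a)\,e^{-J(a)},
\end{equation}
where
\[
J(a):=\frac12\int V\Phi_a^2-\frac12\iint(V\Phi_a)(u)\,G^V(u,u')\,(V\Phi_a)(u')\,du\,du' .
\]

On the other hand, every path satisfies
\[
1-e^{-T_V(e)}=\int V(e_s)\,ds-\iint_{s<t}V(e_s)\,e^{-\int_s^tV(e_r)dr}\,V(e_t)\,ds\,dt .
\]
As in \eqref{occ}, the Markov property and the Feynman--Kac formula give
\[
\mu_{x,y}(1-e^{-T_V})=2\pi\int VP_xP_y-2\pi\iint(VP_x)(u)\,G^V(u,u')\,(VP_y)(u')\,du\,du' .
\]
Multiplying by $a_ia_j/4$, integrating over $\partial_i\times\partial_j$ and summing over $i,j$, we find that $J(a)=\nu\bigl(\chi_a(1-e^{-T_V})\bigr)$. The exponential formula for $\Pi$ now reads
\[
\Eb\Bigl[\prod_{e\in\Pi}\chi_a(e)\,e^{-T_V(e)}\Bigm|K\Bigr]=e^{-\nu(1-\chi_ae^{-T_V})}=e^{-\nu(1-\chi_a)}\,e^{-J(a)} .
\]
Together with \eqref{rho} and \eqref{mixture}, this proves the lemma.
\end{proof}

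\subsection{Concluding the proof of Theorem \ref{main}}

Let $E$ be an event determined by $K$ on which the numbers $\nu(1-\chi_a)$, and hence $\rho$, are bounded. We do not know yet that $\rho\ge0$, so we write $\rho=\rho^+-\rho^-$ and set
\[
Q^\pm:=\Eb\bigl[\one_E\,\rho^\pm(\Pi)\,\one_{\Pi\in\cdot}\bigr].
\]
These two measures are admissible. Indeed, $\rho^\pm(\Pi+e)$ depends on $e$ only through its endpoints. By Mecke's formula, the left side of \eqref{adm} is then the integral of $\mu_{x,y}(f)$ against a positive measure on $I^2$ that does not depend on $f$.

The measure $Q^+$ satisfies the moment conditions of Proposition \ref{uniq}. This is because $\rho^+$ is bounded on $E$, and $\Pi$ is dominated by the Poisson process with intensity $\frac14\iint_{I^2}\mu_{x,y}\,dx\,dy$. That intensity gives finite mass to the excursions meeting a compact subset of $\HH$, and it integrates all powers of $T_V$ by Kac's moment formula.

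By Lemmas \ref{resample}(b) and \ref{laplace}, the proposition applies to $Q:=\Pb[E,\ \Sigma\in\cdot\,]+Q^-$ and $Q':=Q^+$. So $\Pb[E,\ \Sigma\in\cdot\,]=Q^+-Q^-$ for all such $E$. In other words, given $K$, the law of $\Sigma$ has density $\rho$ with respect to the law of $\Pi$.

The law of $\Sigma$ is carried by the event that all $\n_i$ are even, and $\rho$ is constant on this event. It is therefore the law of $\Pi$ conditioned on this event. \qed

\subsection{Further comments}

\subsubsection{The law of the signs}
The formula for $p$, which is the first step in \cite{LQW} (Proposition 3 there), now follows from the theorem. By \eqref{rho}, as a function of the parity vector, $\rho$ is the Fourier transform on $\{-1,1\}^n$ of $a\mapsto p(a)e^{\nu(1-\chi_a)}$. It vanishes at vectors with odd sum, because $p(a)=p(-a)$. It also vanishes at non-zero vectors with even sum, because these have positive probability for $\Pi$ and zero probability for $\Sigma$. So $p(a)e^{\nu(1-\chi_a)}$ does not depend on $a$. If $m_{i,j}$ is the $\nu$-mass of the excursions joining $\partial_i$ and $\partial_j$, this says that
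\[
p(a)=\frac1Z\exp\Bigl(\sum_{i<j}a_ia_j\,m_{i,j}\Bigr)
\]
for a normalizing constant $Z$.

\subsubsection{About the uniqueness step}
Proposition \ref{uniq} does not reprove the theorem of \cite{QW2}, which needs no moment assumption and allows endpoints anywhere on the boundary. The expansion in Lemma \ref{dense} is made around a boundary point that is away from all endpoints. A partial exploration always leaves such a point, and this is why an elementary argument is enough for Theorem \ref{main}.

\end{document}
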